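\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\germ}{\mathfrak{g}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\FPP}{\operatorname{FPP}}
\newcommand{\CFPP}{\operatorname{CFPP}}
\newcommand{\Geo}{\operatorname{Geo}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
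\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Rare Event Point Processes for All Shrinking Intervals\\ in Infinite Measure Preserving Interval Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit laws of the successive visits to small intervals for AFN maps, that is, piecewise expanding
interval maps with finitely many indifferent fixed points and an infinite invariant measure. The map need not be Markov
or mixing. The intervals are arbitrary: they need not be cylinders, centred or nested, and they may approach an
indifferent fixed point. This extends the trichotomy of Bansard-Tresse, proved for the cylinders of the
Liverani--Saussol--Vaienti map, to a complete classification, in which further limit processes appear. We also remove
regular variation from the abstract correspondence between hitting and return processes, and we show that for AFN maps
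it is exactly the condition under which hitting times of balls have a non-degenerate limit.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $T$ be a conservative ergodic transformation preserving an infinite $\sigma$-finite measure $\mu$, and let $(B_n)$
be a sequence of small sets. Write $r^{(k)}_{B_n}$ for the time of the $k$-th visit to $B_n$. We look for constants
$\gamma_n$ such that the rare event point process (REPP)
\[
N_{B_n}:=\sum_{k\ge1}\delta_{\gamma_n r^{(k)}_{B_n}}
\]
has a limit in law, and we want to identify this limit. One speaks of the hitting REPP when the initial point is drawn
from a fixed probability $\nu\ll\mu$, and of the return REPP when it is drawn from $\mu$ conditioned on $B_n$.

For expanding interval maps with a finite invariant measure, balls are well understood. Limits are Poisson at
non-periodic points and compound Poisson at periodic ones, with corrections at discontinuities \cite{AFV15}; see
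\cite{FFTV16} for intermittent maps. For infinite measures, non-exponential limits were found in
\cite{BZ01,Zwe08,PSZ17,RZ20}, among others. The first result covering all points is due to Bansard-Tresse \cite{BT26}.
It concerns the Liverani--Saussol--Vaienti (LSV) map
\begin{equation}\label{eq:LSV}
T_p(x)=\begin{cases}x+2^px^{p+1},&0\le x<1/2,\\ 2x-1,&1/2\le x\le1,\end{cases}\qquad p\ge1 .
\end{equation}
For $p>1$ the limit is a compound fractional Poisson process at periodic points, another renewal process at the preimages
of $0$, and the fractional Poisson process elsewhere. The same author then treated null-recurrent countable Markov shifts
\cite{BT25}, and described the limits that can occur there at exceptional points. These two papers are the closest to
ours. Their all-point theorems require a Markov partition, targets built from its cylinders, and a normalizing sequence
that is regularly varying with index $\alpha\in(0,1]$.

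We remove these three restrictions for interval maps. We work with the AFN maps of Zweim\"uller \cite{Zwe98,Zwe00}, which
may be non-Markov and may have infinitely many branches and several indifferent fixed points of different orders. The
results are stated informally here and precisely in Section~\ref{sec:statements}. The first one concerns balls
(Theorem~\ref{thm:first} and Corollary~\ref{cor:balls}).

\medskip
\noindent\textbf{Theorem A.} \textit{Let $T$ be an AFN map satisfying the regular variation condition
$(R_\alpha)$, $0<\alpha\le1$. At every point $x$ that is not an indifferent fixed point, the hitting and return REPPs of
the balls centred at $x$ converge. The limits are explicit functions of the two one-sided orbits of $x$.}

\medskip
Balls and cylinders do not always give the same limit, even for \eqref{eq:LSV}. Moreover the trichotomy does not survive
in general: there is a fourth type of limit, with clusters followed by pauses whose length depends on the cluster. We
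call all these limits \emph{cluster renewal processes}. They come from the following abstract statements
(Theorems~\ref{thm:equiv} and~\ref{thm:abstract}). The first part extends \cite[Theorem B]{BT26}.

\medskip
\noindent\textbf{Theorem B} (Abstract results). \textit{For rare events inside a uniform set, the hitting and return
processes converge simultaneously and determine each other, without any regular variation hypothesis. If the induced map
satisfies a Lasota--Yorke inequality and the targets are regular, both limits are cluster renewal processes, determined by
the first few induced steps after a visit.}

\medskip
Our main result is the classification of all sequences of intervals (Theorems~\ref{thm:first} and~\ref{thm:second}). In
it, a run of consecutive visits next to an indifferent fixed point is recorded as one event.

\medskip
\noindent\textbf{Theorem C.} \textit{Let $T$ be any AFN map. Every sequence of intervals whose lengths tend to $0$ has a
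subsequence along which the rescaled visits converge to a (marked) cluster renewal process. Under $(R_\alpha)$,
$0<\alpha\le1$, the limit is given by explicit formulas in terms of the accumulation point and of at most two parameters
describing the position of the intervals. This includes intervals that contain or approach an indifferent fixed point.}

\medskip
Theorems A, C and D of \cite{BT26} are the special case of the map \eqref{eq:LSV} and its cylinders
(Remark~\ref{rem:LSV}). The last result shows that subsequences cannot be avoided without regular variation
(Theorem~\ref{thm:noRV}).

\medskip
\noindent\textbf{Theorem D.} \textit{Let $T$ be any AFN map. Outside a countable set of points, the gaps between visits to
small intervals are asymptotically independent, with an explicit Laplace transform. At such a point, linearly rescaled
hitting times of balls have a non-degenerate limit if and only if the normalizing sequence is regularly varying with
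positive index. Under $(R_0)$, a nonlinear rescaling gives a limit for the balls around every point.}

\medskip
The proofs use no coding. They rest on an exact identity for Laplace transforms, which expresses the invariance of the
measure, and on a regeneration lemma. Several ingredients come from earlier work. The regeneration lemma combines decay of
correlations against $L^1$ \cite{AFV15} with the use of compact families of densities \cite{RZ20,Zwe22}. Hitting and return
times were related through a decomposition along visits in \cite{RZ20,BT26}, and through Laplace transforms, for finite
measures, in \cite{Zha16}. The passage from the cluster seen from a visit to the typical cluster is a form of the
time-change formula of \cite{BS09}. The effect of a long excursion that follows a visit was identified in
\cite{Zwe08,BT26,BT25}.

Section~\ref{sec:statements} contains the statements. The abstract results are proved in Section~\ref{sec:abstractproofs}
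and the results on interval maps in Section~\ref{sec:AFNproofs}. Section~\ref{sec:conclusion} comments on what remains open.

\section{Statement of results}\label{sec:statements}

\subsection{Preliminaries}

Throughout, $(X,\mathscr B,\mu,T)$ is a conservative ergodic measure preserving system with $\mu$ $\sigma$-finite and
infinite, and $\widehat T$ is its transfer operator. For a set $B$ of positive measure, $r_B^{(1)}<r_B^{(2)}<\cdots$ are the
times $k\ge1$ at which the orbit is in $B$. We put $\Phi_B=(r_B^{(i)})_{i\ge1}$ and
$r_B^{\{i\}}=r_B^{(i)}-r_B^{(i-1)}$, with $r_B^{(0)}=0$. If $\mu(B)<\infty$, then $\mu_B$ is $\mu$ conditioned on $B$.
Convergence under $\mathcal L(\mu)$ means convergence in law under every probability $\nu\ll\mu$. Sequences of times are
viewed in the compact space $[0,\infty]^{\mathbb N}$. When the limit sequence tends to infinity almost surely, this
convergence implies vague convergence in law of the point processes on $[0,\infty)$.

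Fix a set $Y$ with $0<\mu(Y)<\infty$. On $Y$, let $R=r_Y^{(1)}$, $F=T^R$ and $R_K=\sum_{j<K}R\circ F^j$, and let $P$ be
the transfer operator of $(Y,\mu_Y,F)$. The set $Y$ is \emph{uniform} if there are a probability density $u_0$ and
constants $a_k$ such that $a_k^{-1}\sum_{j<k}\widehat T^ju_0\to1$ in $L^\infty(\mu_Y)$. All scalings are expressed through
\[
\Psi(s):=\int_Y\big(1-e^{-sR}\big)\,\dd\mu .
\]

\begin{defn}[Admissible scaling]
Let $0<\eps_n\to0$. A positive sequence $(\gamma_n)$ is \emph{admissible} for $(\eps_n)$, with exponent $\psi$, if
\begin{equation}\label{eq:admissible}
\Psi(s\gamma_n)/\eps_n\longrightarrow\psi(s)\in(0,\infty)\qquad\text{for all }s>0 .
\end{equation}
\end{defn}

Admissible scalings always exist along a subsequence. Indeed, if $\Psi(\gamma_n)=\eps_n$, the functions
$s\mapsto\Psi(s\gamma_n)/\eps_n$ are concave and lie between $\min(1,s)$ and $\max(1,s)$. If $\Psi$ is regularly varying at
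$0$ with index $\alpha\in[0,1]$, we put
\[
a(t):=\frac1{\Gamma(1+\alpha)\Psi(1/t)},\qquad \gamma(\eps):=\frac1{a^{-1}(1/\eps)} .
\]
For a uniform set, $a(k)\sim a_k$ by the asymptotic renewal equation \cite[\S3.8]{Aar97}, so $\gamma$ is the scaling of
\cite{RZ20,BT26}. For $\alpha>0$, the sequence $\gamma(\eps_n)$ is admissible with $\psi(s)=s^\alpha/\Gamma(1+\alpha)$.

The fractional Poisson process $\FPP_\alpha(c)$ is the renewal process whose gaps have Laplace transform
$c/(c+s^\alpha)$. Giving its atoms independent multiplicities with law $\theta(1-\theta)^{k-1}$, $k\ge1$, yields
$\CFPP_\alpha(c,\Geo(\theta))$.

\subsection{Abstract results}

\subsubsection{Hitting and return processes without regular variation}

For a random non-decreasing sequence $(t_i)$ in $[0,\infty]$ and $s_1>\dots>s_d>s_{d+1}=0$, consider the transform
$\mathbb E\exp(-\sum_{i\le d}(s_i-s_{i+1})t_i)$, equal to $1$ for $d=0$. It is the joint Laplace transform of the first $d$
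gaps. These transforms determine the law of $(t_i)$.

\begin{thm}\label{thm:equiv}
Let $Y$ be uniform, let $B_n\subset Y$ satisfy $0<\mu(B_n)\to0$, and let $(\gamma_n)$ be admissible for $(\mu(B_n))$ with
exponent $\psi$. Then $\gamma_n\Phi_{B_n}$ converges under $\mathcal L(\mu)$ if and only if it converges in law under
$\mu_{B_n}$. The transforms $L$ and $\widetilde L$ of the two limits determine each other through
\begin{equation}\label{eq:equiv}
\psi(s_1)\,L(s_1,\dots,s_d)=\widetilde L(s_2,\dots,s_d)-\widetilde L(s_1,\dots,s_d).
\end{equation}
The limits coincide if and only if one of them is the renewal sequence whose gaps have Laplace transform $1/(1+\psi)$.
\end{thm}

For $\psi(s)=s^\alpha/\Gamma(1+\alpha)$ this is \cite[Theorem B]{BT26}, with fixed point $\FPP_\alpha(\Gamma(1+\alpha))$.

\subsubsection{Cluster renewal processes as limit laws}

Let $\mathbb M$ be a compact metric space of marks. A \emph{cluster} is an element $\omega=(\xi_1,\dots,\xi_\kappa;\ell)$ of
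$\bigsqcup_{k\ge1}\mathbb M^k\times[0,\infty]$. We call $\kappa$ its size and $\ell$ its \emph{pause}. If $\kappa\ge2$, let
$\sigma\omega$ be the cluster obtained by deleting $\xi_1$.

\begin{defn}[Cluster law]
A probability $\tP$ on clusters is a \emph{cluster law} if $\sigma_*(\tP|_{\{\kappa\ge2\}})\le\tP$. Then $\tP(\kappa=k)$ is
non-increasing in $k$, so $\theta:=\tP(\kappa=1)>0$. The \emph{typical cluster} has the law $\hP$ defined by
\[
\theta\,\hP=\tP-\sigma_*\big(\tP|_{\{\kappa\ge2\}}\big).
\]
\end{defn}

\begin{defn}[Cluster renewal process]
Let $\omega_k$ and $J_k$, $k\ge1$, be independent, where $\omega_k$ has law $\hP$ and $J_k\in[0,\infty]$ satisfies
\begin{equation}\label{eq:J}
\mathbb E\big[e^{-sJ_k}\big]=\frac{\theta}{\psi(s)+\theta\,\hE[e^{-s\ell}]},\qquad s>0 .
\end{equation}
The \emph{hitting process} of $(\psi,\tP)$ is the following sequence of marked events. All events of a cluster occur at the
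same time, in the order of their marks. The cluster $\omega_1$ occurs at time $J_1$, and $\omega_{k+1}$ occurs a time
$\ell_k+J_{k+1}$ after $\omega_k$. The \emph{return process} is defined in the same way, except that $J_1=0$ and $\omega_1$
has law $\tP$.
\end{defn}

If $\ell$ is not almost surely zero under $\hP$, then neither is $\ell+J$; if it is, $J$ is not, by \eqref{eq:J}. So the
times of the events always tend to infinity.

Let $A_n\subset Y$ satisfy $0<\eps_n:=\mu(A_n)\to0$, and let $\xi_n:A_n\to\mathbb M$ be measurable. For $y\in X$, let
$t_1<t_2<\cdots$ be the times $t\ge0$ at which $T^ty\in A_n$. Put $G_1=t_1$, $G_i=t_i-t_{i-1}$ and
$\xi^{(i)}=\xi_n(T^{t_i}y)$. Time $0$ is included, so on $A_n$ we have $G_1=0$ and $G_{i+1}=r_{A_n}^{\{i\}}$. For $y\in A_n$,
let $\boldsymbol\xi_n^K(y)$ be the list of marks of those points among $y,Fy,\dots,F^{K-1}y$ that lie in $A_n$.

\medskip
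\noindent\textbf{Assumptions $(H)$.}
\begin{enumerate}[label=$(H\arabic*)$,leftmargin=*]
\item There is a Banach space $\mathcal V\subset L^\infty(\mu_Y)$ containing the constants, with
$\|\cdot\|_\infty\le\|\cdot\|$, whose bounded sets are relatively compact in $L^1(\mu_Y)$. There are $C$ and
$\lambda\in(0,1)$ such that, for all $k$ and all $w\in\mathcal V$,
\[
\|P^kw\|\le C\big(\lambda^k\|w\|+\|w\|_1\big),\qquad \|P\one_{\{R=k\}}\|\le C\mu(Y\cap\{R=k\}).
\]
\item We have $\|P(gw)\|\le C\|w\|$ for all $n$, all $w\in\mathcal V$ and all measurable $g:Y\to[0,1]$ that are functions of
$(R,\xi_n)$ on $A_n$ and of $R$ on $Y\setminus A_n$.
\item The sequence $(\gamma_n)$ is admissible for $(\eps_n)$ with exponent $\psi$, and there is a cluster law $\tP$ such that,
for every $s>0$, under $\mu_{A_n}$,
\[
\big(\boldsymbol\xi^K_n,e^{-s\gamma_nR_K}\big)\Longrightarrow\big((\xi_1,\dots,\xi_\kappa),e^{-s\ell}\big)
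\quad\text{as $n\to\infty$ and then $K\to\infty$.}
\]
\end{enumerate}
The last convergence means that, for every bounded continuous test function, the difference of the two expectations has
$\lim_K\limsup_n|\cdot|=0$.

\begin{thm}\label{thm:abstract}
Under $(H)$, the right-hand side of \eqref{eq:J} is the Laplace transform of a probability on $[0,\infty]$. The sequence
$(\gamma_nG_i,\xi^{(i)})_{i\ge1}$ converges to the sequence of gaps and marks of the hitting process of $(\psi,\tP)$ under
$\mathcal L(\mu)$, and to that of the return process under $\mu_{A_n}$.
\end{thm}

The sufficient conditions of \cite{BT26,BT25} do not assume $(H1)$. In exchange for it, Theorem~\ref{thm:abstract} allows
arbitrary exponents, arbitrary cluster laws, marks, and dependence between clusters and pauses.

\subsection{Rare event point processes in maps with indifferent fixed points}

Let $X$ be a finite union of disjoint compact intervals. Let $\mathcal Z$ be a finite or countable family of disjoint open
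intervals, the \emph{branches}, that cover $X$ up to a Lebesgue null set. Let $T:X\to X$ be $C^2$ and strictly monotone on
each branch.

\begin{defn}[AFN map]
In this paper, $T$ is an \emph{AFN map} if it is conservative and ergodic for Lebesgue measure and:
\begin{enumerate}[leftmargin=*]
\item[(A)] $T''/(T')^2$ is bounded;
\item[(F)] the family $\{TZ:Z\in\mathcal Z\}$ is finite;
\item[(N)] there is a finite non-empty $\mathcal Z_0\subset\mathcal Z$ such that each $Z\in\mathcal Z_0$ has an endpoint
$x_Z$ at which $Tx\to x_Z$ and $T'x\to1$, and $T'$ increases on $Z$ with the distance to $x_Z$. For every $\delta>0$,
$\inf|T'|>1$ outside the sets $V_Z:=\{y\in Z:|y-x_Z|<\delta\}$, $Z\in\mathcal Z_0$.
\end{enumerate}
\end{defn}

By \cite{Zwe98} (see also \cite{Zwe00}), such a map has an absolutely continuous invariant $\sigma$-finite measure $\mu$,
unique up to a factor. It is infinite, and its density $\rho$ is bounded away from $0$ on $X$ and bounded outside the sets
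$V_Z$.

Take $\delta$ small, so that $TV_Z\subset Z$, and let $Y=X\setminus\bigcup_ZV_Z$. Let $h(y)=\min\{k\ge0:T^ky\in Y\}$. Write
$h_Z(t)$ for the value of $h$ at the point of $V_Z$ at distance $t$ from $x_Z$, and put
$q_Z(k)=\leb(V_Z\cap\{h\ge k\})$. Let $\hat\rho$ be the Lebesgue density of $T_*(\mu|_Y)$. It has bounded variation, equals
$\rho$ outside $\bigcup_ZTV_Z$, and has a limit $\hat\rho_Z>0$ at $x_Z$ from within $Z$ (Lemma~\ref{lem:induced}). The choice
of $\delta$ does not affect $\hat\rho_Z$, nor the asymptotics of $q_Z$ and $\Psi$. When we want explicit formulas, we assume:
\begin{enumerate}[leftmargin=3em]
\item[$(R_\alpha)$] $\Psi$ is regularly varying at $0$ with index $\alpha\in[0,1]$, and $c_Z:=\lim_k a(k)q_Z(k)$ exists for
each $Z\in\mathcal Z_0$.
\end{enumerate}
If $\Psi$ is regularly varying, Karamata's theorem \cite[Corollary 8.1.7]{BGT} gives
\begin{equation}\label{eq:Karamata}
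a(k)\sum_Z\hat\rho_Zq_Z(k)\longrightarrow\frac1{\Gamma(1+\alpha)\Gamma(1-\alpha)},
\end{equation}
the limit being $0$ for $\alpha=1$. So $c_Z$ exists automatically when $\mathcal Z_0$ has one element or $\alpha=1$. If
$|Tx-x|$ is asymptotic to a positive multiple of $|x-x_Z|^{1+p_Z}$ on each $Z\in\mathcal Z_0$, then $(R_\alpha)$ holds with
$1/\alpha=\max p_Z$.

\paragraph{One-sided orbits.}
A \emph{germ} at $x$ is a side $x^-$ or $x^+$ of $x$ whose small one-sided neighbourhoods lie in $X$. It is \emph{neutral} if
they lie in some $Z\in\mathcal Z_0$ with $x_Z=x$. It is \emph{smooth} if they lie in a single branch and it is not neutral.
Otherwise it is \emph{scattered}, which requires infinitely many branches. By (A) and (N), $T$ sends a smooth germ to a germ,
with a finite one-sided derivative of modulus greater than $1$.

Given a germ $\germ_0$ at $x$, put $\germ_{k+1}=T\germ_k$, and stop at the first index $k^*\le\infty$ for which $\germ_k$ is not
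smooth. For finite $k\le k^*$, let $x_k$ be the base point of $\germ_k$, and let $D_k$ be the derivative of $T^k$ along
$\germ_0$, with $D_0=1$. The germ \emph{returns} if $x_k=x$ for some $1\le k\le k^*$. It is \emph{captured by $Z$} if
$k^*<\infty$ and $\germ_{k^*}$ is the neutral germ of $Z$. Only countably many points have a germ that returns or is captured,
because $T^k$ has countably many branches, each injective and with at most one fixed point in its closure.

\paragraph{Two kinds of sequences.}
We write $B_n\to x$ if $B_n\subset X$ are intervals of length $|B_n|>0$ and both endpoints tend to $x$. We then choose $\delta$
so small that $x\notin\overline{TV_Z}\setminus\{x_Z\}$ for all $Z$. The sequence is of the \emph{first kind} if, for all large
$n$, either $x\in\overline{B_n}$ or $B_n\subset Y$. It is of the \emph{second kind} if $x=x_Z$ and $B_n\subset V_Z$ for all large
$n$. Every sequence of intervals with $|B_n|\to0$ has a subsequence of one of these two kinds.

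\subsubsection{Sequences of the first kind}

Put $A_n=Y\cap T^{-1}B_n$ and $\eps_n=\mu(A_n)$. If $B_n\subset Y$, then $A_n=T^{-1}B_n$ for large $n$. In that case
$\eps_n=\mu(B_n)$, and the hitting and return processes of $A_n$ are those of $B_n$, up to a shift of one time step. Otherwise
$B_n$ contains a neutral germ, and $A_n$ records each uninterrupted stay in the neutral part of $B_n$ once, at its beginning.

Write $B_n=x+|B_n|\,(v_n,v_n+1)$ and suppose that $v_n\to v\in[-\infty,\infty]$. Suppose also that $(\gamma_n)$ is admissible for
$(\eps_n)$ with exponent $\psi$, and that
\begin{equation}\label{eq:pause}
\gamma_nh_Z(\eps_nt)\longrightarrow\ell_Z(t)\in[0,\infty]\qquad\text{for a.e. }t>0\text{ and all }Z\in\mathcal Z_0 .
\end{equation}
By Helly's theorem, all this can be arranged along a subsequence. Under $(R_\alpha)$ with $\alpha>0$, Lemma~\ref{lem:induced}
shows that one can take, without extraction,
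\begin{equation}\label{eq:explicit}
\gamma_n=\gamma(\eps_n),\qquad\psi(s)=s^\alpha/\Gamma(1+\alpha),\qquad\ell_Z(t)=(c_Z/t)^{1/\alpha}.
\end{equation}

\begin{defn}[Local law]\label{def:local}
If $v=\pm\infty$, let $\kappa=1$ and $\ell=0$. Otherwise let $I=(v,v+1)$ and
$\bar\rho=\int_I\hat\rho(x^{\sgn u})\,\dd u$. Draw $u\in I$ with density $\hat\rho(x^{\sgn u})/\bar\rho$, follow the germ
$x^{\sgn u}$, and put
\[
\kappa(u)=\#\{0\le k\le k^*:\ x_k=x,\ D_ku\in I\},\qquad
\ell(u)=\begin{cases}\ell_Z\big(|D_{k^*}u|/\bar\rho\big)&\text{if the germ is captured by }Z,\\0&\text{otherwise.}\end{cases}
\]
The law of $(\kappa,\ell)$ is denoted by $\tP_{x,v}$. There are no marks.
\end{defn}

\begin{thm}\label{thm:first}
Let $T$ be an AFN map and let $B_n\to x$ be of the first kind, with $v$, $\gamma_n$, $\psi$ and $\ell_Z$ as above. Then
$\tP_{x,v}$ is a cluster law. The visits to $A_n$, rescaled by $\gamma_n$, converge to the hitting process of
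$(\psi,\tP_{x,v})$ under $\mathcal L(\mu)$, and to its return process under $\mu_{A_n}$.
\end{thm}

The return REPP is obtained by deleting the first event of the return process, which is the visit at time $0$.

\begin{cor}\label{cor:balls}
Assume $(R_\alpha)$ with $0<\alpha\le1$. Let $B_n\to x$, where $x$ is not an indifferent fixed point, and let
$\gamma_n=\gamma(\mu(B_n))$. If $v_n$ converges, and in particular for balls centred at $x$, then the hitting and return REPPs
converge. Moreover:
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=*]
\item Suppose that no germ at $x$ returns, and none is captured by a branch with $c_Z>0$. Then both REPPs converge to
$\FPP_\alpha(\Gamma(1+\alpha))$, for every sequence $B_n\to x$.
\item Suppose that each germ at $x$ returns, with the same derivative $D$ at its first return. Suppose that either $B_n$ is
centred at $x$, or $D>0$ and $x\in\overline{B_n}$. Then the hitting REPP converges to
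$\CFPP_\alpha(\theta\Gamma(1+\alpha),\Geo(\theta))$ with $\theta=1-1/|D|$.
\item Suppose that no germ at $x$ returns and that $v_n$ converges. Then the return REPP converges to the renewal process with
gaps $\ell+J$, where $\ell$ and $J$ are independent. The hitting REPP converges to the same process with first gap $J$.
\end{enumerate}
\end{cor}

\begin{rem}[The LSV map]\label{rem:LSV}
For \eqref{eq:LSV} we have $\alpha=1/p$ and $\hat\rho_Z=\rho(1/2)/2$, and $\rho$ is continuous on $(0,1]$. Parts (i) and (ii)
cover all points that are not preimages of $0$. Let $x\in T^{-k}\{1/2\}$, and let $B_n\ni x$ have an asymptotic proportion
$\varpi$ of its length to the right of $x$. The left germ falls on the fixed point $1$ and the right germ is captured. Hence
$\kappa=1$, $u$ is uniform on $(\varpi-1,\varpi)$, and by \eqref{eq:Karamata}
\[
\ell(u)=\Big(\frac{\sin\pi\alpha}{\pi\alpha}\cdot\frac Qu\Big)^{1/\alpha}\text{ for }u>0,\qquad
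\ell(u)=0\text{ for }u<0,\qquad Q=\frac{\rho(x)}{\rho(1/2)(T^k)'(x)} .
\]
The targets of \cite{BT26} correspond to $\varpi=1$. Their return gaps have transform $\mathbb E e^{-s\ell}/(\psi(s)+\mathbb E
e^{-s\ell})$, which is that of the thinned and rescaled process found there. Balls correspond to $\varpi=1/2$, and $\varpi=0$
gives the fractional Poisson process. For $p>1$, \eqref{eq:J} shows that different values of $\varpi$ give different limits. In
particular, nested neighbourhoods of $x$ need not have a limit.
\end{rem}

\begin{rem}[A fourth type]
Let $p>1$, and let $T$ be given by $x+2\cdot3^px^{p+1}$, $2x-2/3$ and $3x-2$ on the three thirds of $[0,1]$. At $x=2/3$ the left
germ is fixed and the right germ is captured. For balls, a cluster is either geometric with no pause, or a single visit followed
by a positive pause.
\end{rem}

\subsubsection{Sequences of the second kind}

Use the distance to $x_Z$ as a coordinate on $V_Z$, and write $B_n=(b_n',b_n)$ with $0\le b_n'<b_n\to0$. Let $f$ be the inverse
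of $T|_Z$. The visits to $B_n$ during one excursion from $Y$ are consecutive; we call them a \emph{passage}. Suppose that
\[
\beta_n:=\frac{|B_n|}{b_n-f(b_n)}\longrightarrow\beta\in[0,\infty],\qquad\frac{b_n'}{b_n}\longrightarrow\eta\in[0,1].
\]
Thus $\beta$ is the width of the target, counted in fundamental domains. If $\beta<\infty$ then $\eta=1$. Put
\[
\gamma_n=\gamma\big(\hat\rho_Zb_n\min(1,\beta_n)\big),\qquad\ell(u)=\big(c_Z\hat\rho_Z\min(1,\beta)/u\big)^{1/\alpha}.
\]
Let $U_i,m_i,J_i$, $i\ge1$, be independent, with the following laws. The variable $U_i$ is uniform on $(0,1)$, and
$1/\mathbb E e^{-sJ_i}=s^\alpha/\Gamma(1+\alpha)+\mathbb E e^{-s\ell(U_1)}$. If $\beta\le1$ then $m_i=1$. If $1<\beta<\infty$ then
$m_i\in\{\lfloor\beta\rfloor,\lfloor\beta\rfloor+1\}$ has mean $\beta$. If $\beta=\infty$ then $m_i=\infty$. Set
$S_i=\sum_{j\le i}(J_j+\ell(U_j))$.

\begin{thm}\label{thm:second}
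Assume $(R_\alpha)$ with $0<\alpha\le1$. For each passage, record its first and last times, multiplied by $\gamma_n$, and its
number of visits. Under $\mathcal L(\mu)$, the sequence of these triples converges to
\[
\big(S_i-\ell(\max(U_i,\eta)),\ S_i-\ell(1),\ m_i\big)_{i\ge1}.
\]
If $\beta<\infty$, the hitting REPP converges to $\sum_im_i\delta_{S_i-\ell(1)}$. The return REPP then converges to
$\tilde m\delta_0+\sum_im_i\delta_{S_i}$, where $\tilde m$ is independent of the rest and
$\mathbb P(\tilde m=k)=\mathbb P(m_1>k)/\mathbb E m_1$ for $k\ge0$.

For any AFN map, without $(R_\alpha)$, every sequence of the second kind has a subsequence along which the excursions meeting
$B_n$, marked by their passages, satisfy $(H)$ with $\kappa=1$.
\end{thm}

For $b_n'=0$ the first passage begins at $J_1$, which is the law found in \cite{Zwe08}. For a fundamental domain of the LSV map,
the return limit is $\sum\delta_{S_i}$, as for right neighbourhoods of $1/2$. The hitting limits, $\sum\delta_{S_i-\ell(1)}$ and
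$\sum\delta_{S_i-\ell(U_i)}$, differ when $p>1$. So the uniform set in Theorem~\ref{thm:equiv} is needed even for intervals.

\subsubsection{The role of regular variation}

\begin{thm}\label{thm:noRV}
Let $T$ be an AFN map. In \textup{(a)} and \textup{(b)}, assume that no germ at $x$ returns or is captured.
\begin{enumerate}[label=\normalfont(\alph*),leftmargin=*]
\item Let $B_n\to x$. Let $\nu_n$ be either $\mu_{B_n}$ or a fixed probability $\nu\ll\mu$. Then, for every $d$,
\[
\sup_{s_1,\dots,s_d\ge0}\bigg|\int\exp\Big(-\sum_{i=1}^ds_ir_{B_n}^{\{i\}}\Big)\dd\nu_n
-\prod_{i=1}^d\frac{\mu(B_n)}{\mu(B_n)+\Psi(s_i)}\bigg|\longrightarrow0 .
\]
\item The following are equivalent: $\Psi$ is regularly varying at $0$ with index in $(0,1]$; there are $\gamma_t>0$ such that
$\gamma_tr^{(1)}_{B(x,t)}$ converges under $\mathcal L(\mu)$, as $t\to0$, to a law not concentrated on $\{0,\infty\}$.
\item Assume $(R_0)$. Let $x$ be any point and let $B_n\to x$ be of the first kind, with $v_n\to v$. Define $\tP_{x,v}$ using
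$\ell_Z(t)=c_Z/t$. Then $(\eps_na(G_i))_{i\ge1}$ converges, under $\mathcal L(\mu)$ and under $\mu_{A_n}$, to the gaps of the hitting
and return processes modified as follows: $\ell_k+J_{k+1}$ is replaced by $\max(\ell_k,J_{k+1})$, and \eqref{eq:J} is replaced by
\[
\mathbb P(J\le t)=\frac{\theta t}{1+\theta t\,\hP(\ell\le t)},\qquad t>0 .
\]
\end{enumerate}
\end{thm}

For $\theta=1$ and $\ell=0$, part (c) gives the distribution function $t/(1+t)$, known for the first visit from \cite{RZ20} and the
references there.

\section{Hitting and return processes and cluster renewal limits}\label{sec:abstractproofs}

Multiplying $\mu$ by a constant does not change the ratios $\Psi/\eps_n$. In this section we therefore assume $\mu(Y)=1$.

\subsection{Equivalence of hitting and return limits}

The following lemma is standard; see \cite{Zwe07,Zwe22}.

\begin{lem}\label{lem:initial}
Let $S$ be an ergodic transformation preserving a $\sigma$-finite measure $m$. Let $0\le H_n\le1$ satisfy
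$\int(H_n-H_n\circ S)w\,\dd m\to0$ for all $w\in L^1(m)$. Then $\int H_nw_n\,\dd m\to0$ for every relatively compact sequence
$(w_n)$ in $L^1(m)$ with $\int w_n\,\dd m=0$.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:initial})]
By compactness we may take $w_n=w$. The claim holds for $w=w'-\widehat Sw'$ by hypothesis. Such functions are dense among those
of integral zero, by the Hahn--Banach theorem, because a bounded function annihilating them is invariant and hence constant.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:equiv})]
For $B\subset Y$, put $\mathcal E=\exp(-\sum_{i=1}^ds_ir_B^{\{i\}})$ and $\mathcal E'=\exp(-\sum_{i=2}^ds_ir_B^{\{i-1\}})$.
Distinguishing whether or not $Ty\in B$, we get
\begin{equation}\label{eq:onestepT}
\mathcal E=e^{-s_1}\big(\mathcal E+\one_B(\mathcal E'-\mathcal E)\big)\circ T .
\end{equation}
Iterating this identity and integrating against $u_0$ gives
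\begin{equation}\label{eq:resolvent}
\int\mathcal E\,u_0\,\dd\mu=\int_B(\mathcal E'-\mathcal E)\,\mathcal U_{s_1}\,\dd\mu,\qquad
\mathcal U_s:=\sum_{k\ge1}e^{-ks}\widehat T^ku_0=(1-e^{-s})\sum_{k\ge1}e^{-ks}\sum_{j=1}^k\widehat T^ju_0 .
\end{equation}
The inner sums are bounded on $Y$ and are $a_{k+1}(1+o(1))$ uniformly on $Y$, and $a_k\to\infty$. Hence
$\mathcal U_s=\mathcal U(s)(1+o(1))$ uniformly on $Y$ as $s\to0$, where $\mathcal U(s)=(1-e^{-s})\sum_ke^{-ks}a_{k+1}$. Taking $B=Y$
and $d=1$ in \eqref{eq:resolvent} gives $\mathcal U(s)\Psi(s)\to1$. Therefore, uniformly in $B$ and $s_2,\dots,s_d$,
\[
\frac{\Psi(s_1)}{\mu(B)}\int\mathcal E\,u_0\,\dd\mu=\int(\mathcal E'-\mathcal E)\,\dd\mu_B+o(1)\qquad\text{as }s_1\to0 .
\]
Now take $B=B_n$ and replace $s_i$ by $s_i\gamma_n$; note that $\gamma_n\to0$. By \eqref{eq:onestepT},
$|\mathcal E-\mathcal E\circ T|\le s_1\gamma_n+\one_{B_n}\circ T$. So Lemma~\ref{lem:initial} allows us to replace $u_0$ by any
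probability density.

It follows that every pair of joint subsequential limits satisfies \eqref{eq:equiv}. This equation determines $L$ from
$\widetilde L$, and $\widetilde L$ from $L$ by induction on $d$. Compactness then gives the equivalence. Finally, \eqref{eq:equiv} with
$L=\widetilde L$ reads $L(s_1,\dots,s_d)=L(s_2,\dots,s_d)/(1+\psi(s_1))$, whose only solution is $\prod_i(1+\psi(s_i))^{-1}$.
\end{proof}

\subsection{Convergence towards cluster renewal processes}

Integrals are now over $Y$ with respect to $\mu$, unless otherwise indicated.

\begin{lem}[Regeneration]\label{lem:regen}
Assume $(H1)$ and let $\eps_n\to0$. Let $H_n:Y\to[0,1]$ satisfy $\|H_n\circ F-H_n\|_1\le C_0\eps_n$. Let $0\le w_n\le\bar w_n$ be two
bounded sequences in $\mathcal V$ with $\int\bar w_n=O(\eps_n)$. Then
\[
\limsup_n\frac1{\eps_n}\Big|\int w_nH_n-\int w_n\int H_n\Big|\le\frac{CC_0}{1-\lambda}\limsup_n\|\bar w_n\| .
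\]
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:regen})]
Let $k_n$ be the least integer with $\lambda^{k_n}\le\eps_n$. Then $k_n\eps_n\to0$. Telescoping gives
\[
\Big|\int w_n(H_n-H_n\circ F^{k_n})\Big|\le\sum_{j<k_n}\|P^j\bar w_n\|_\infty\,C_0\eps_n
\le CC_0\eps_n\Big(\frac{\|\bar w_n\|}{1-\lambda}+k_n\|\bar w_n\|_1\Big).
\]
By $(H1)$, the functions $w_n'=\eps_n^{-1}P^{k_n}w_n$ are bounded in $\mathcal V$, hence relatively compact in $L^1$.
Lemma~\ref{lem:initial}, applied to $F$ and $w_n'-\int w_n'$, shows that
$\int w_n\,H_n\circ F^{k_n}=\int w_n\int H_n+o(\eps_n)$.
\end{proof}

For Theorem~\ref{thm:noRV} we need discount rates that are not multiples of one sequence $\gamma_n$. Fix a cluster law $\tP$. A
\emph{scale} consists of numbers $s_n\ge0$, a number $\psi\in[0,\infty)$ and a measurable function $\chi:[0,\infty]\to[0,1]$ such that
$\Psi(s_n)/\eps_n\to\psi$ and, in the sense of $(H3)$,
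\begin{equation}\label{eq:scale}
\big(\boldsymbol\xi_n^K,e^{-s_nR_K}\big)\Longrightarrow\big((\xi_1,\dots,\xi_\kappa),\chi(\ell)\big).
\end{equation}
Necessarily $s_n\to0$. If $\psi=0$, then $\chi(\ell)=1$ almost surely, because $\int(1-e^{-s_nR_K})\le K\Psi(s_n)$. If there is any
scale, then $s_n=0$, $\psi=0$, $\chi=1$ is a scale, the \emph{zero scale}.

Take scales $((s_{n,i})_n,\psi_i,\chi_i)$ and continuous functions $\varphi_i:\mathbb M\to[0,1]$, for $1\le i\le d$. For $i>d$, use the
zero scale and $\varphi_i=1$. Define on $X$
\[
H_{n,i}=\prod_{j\ge1}e^{-s_{n,i+j-1}G_j}\,\varphi_{i+j-1}(\xi^{(j)}).
\]

\begin{prop}\label{prop:main}
Assume $(H1)$ and $(H2)$. Put $\Lambda_i=1$ for $i>d$, and define, by downward induction on $i\le d$,
\begin{equation}\label{eq:recursion}
\Theta_i(\omega)=\chi_{i+\kappa}(\ell)\,\Lambda_{i+\kappa}\prod_{j=1}^\kappa\varphi_{i+j-1}(\xi_j),\qquad
\Lambda_i=\frac{\theta}{\psi_i+\theta\,\hE[\chi_i(\ell)]}\;\hE[\Theta_i].
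\end{equation}
Then $\int H_{n,i}\,\dd\nu\to\Lambda_i$ for every probability $\nu\ll\mu$, and $\int H_{n,i}\,\dd\mu_{A_n}\to\tE[\Theta_i]$.
\end{prop}

\begin{proof}[Proof (of Proposition \ref{prop:main})]
The denominators in \eqref{eq:recursion} are positive, by the remark on $\psi=0$ and because $\hP\ll\tP$. Since
$|H_{n,i}-H_{n,i}\circ T|\le\one_{A_n}+s_{n,i}$, Lemma~\ref{lem:initial} reduces the first claim to $\nu=\mu_Y$. Pass to a subsequence
along which each $\int H_{n,i}$ converges. Call the limit $\Lambda_i$, and define $\Theta_i$ from these limits. We show that
\eqref{eq:recursion} holds, which identifies them.

\emph{Step 1: a balance equation.} Put $H^\circ_{n,i}=e^{-s_{n,i}R}H_{n,i}\circ F$. Then
\begin{equation}\label{eq:onestep}
H_{n,i}=H^\circ_{n,i}\ \text{ on }Y\setminus A_n,\qquad
H_{n,i}=\varphi_i(\xi_n)\,e^{-s_{n,i+1}R}\,H_{n,i+1}\circ F\ \text{ on }A_n .
\end{equation}
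Hence $\|H_{n,i}\circ F-H_{n,i}\|_1\le\eps_n+\Psi(s_{n,i})\le C_0\eps_n$. Since $F$ preserves $\mu_Y$,
\[
\int(1-e^{-s_{n,i}R})\,H_{n,i}\circ F=\int\big(H_{n,i}-H^\circ_{n,i}\big)=\int_{A_n}\big(H_{n,i}-H^\circ_{n,i}\big).
\]
The left side equals $\int w_nH_{n,i}$, with $w_n=P(1-e^{-s_{n,i}R})$. By $(H1)$, $\|w_n\|\le C\Psi(s_{n,i})\to0$. Lemma~\ref{lem:regen}
with $\bar w_n=w_n$ gives
\begin{equation}\label{eq:balance}
\psi_i\Lambda_i=\lim_n\int\big(H_{n,i}-H^\circ_{n,i}\big)\,\dd\mu_{A_n}.
\end{equation}

\emph{Step 2: regeneration after $K$ steps.} Fix $K$, and let $A_{n,k}$ be the part of $A_n$ on which $\boldsymbol\xi_n^K$ has length
$k\le K$. Iterating \eqref{eq:onestep} $K$ times gives $H_{n,i}=g_n\cdot H_{n,i+k}\circ F^K$ on $A_{n,k}$. Here $g_n$ is the product of the
factors $\varphi_{i+j-1}(\xi^{(j)})$, $j\le k$, and of $K$ discount factors.

Split $A_{n,k}$ according to the set of induced times $j<K$ at which $A_n$ is visited. This writes $\one_{A_{n,k}}g_n$ as a sum of at most
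$2^K$ products $\prod_{j<K}g_{(j)}\circ F^j$, with each $g_{(j)}$ as in $(H2)$. So $w_n=P^K(\one_{A_{n,k}}g_n)$ is bounded in $\mathcal V$.
It is dominated by $\bar w_n=P^K\one_{A_n}$, and $(H1)$ and $(H2)$ give $\limsup_n\|\bar w_n\|\le C'\lambda^K$. By Lemma~\ref{lem:regen},
\begin{equation}\label{eq:afterK}
\limsup_n\Big|\int H_{n,i}\,\dd\mu_{A_n}-\sum_{k\le K}\Lambda_{i+k}\int_{A_{n,k}}g_n\,\dd\mu_{A_n}\Big|\le C''K\lambda^K,
\end{equation}
with $C''$ independent of $K$.

\emph{Step 3: visits precede long excursions.} Let $M\ge1$. Consider the points of $Y$ for which $R\circ F^j>M$ and $F^{j'}y\in A_n$ for
some $j<j'<K$. By $(H1)$, and because $P$ is a contraction of $L^\infty$, their measure is at most
\[
K^2\|P\one_{\{R>M\}}\|_\infty\,\eps_n\le CK^2\mu_Y(R>M)\,\eps_n .
\]
On the rest of $A_{n,k}$, the product of the discount factors differs from $e^{-s_{n,i+k}R_K}$ by at most $KM\max_js_{n,j}$. Indeed, the rate
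$s_{n,i+k}$ applies from the last visit onwards. Letting $n\to\infty$ and then $M\to\infty$, we may replace $g_n$ in \eqref{eq:afterK} by
$e^{-s_{n,i+k}R_K}\prod_{j\le k}\varphi_{i+j-1}(\xi^{(j)})$. Only finitely many different scales occur. So, letting $K\to\infty$ and using
\eqref{eq:scale},
\[
\int H_{n,i}\,\dd\mu_{A_n}\longrightarrow\tE[\Theta_i].
\]
The function $H^\circ_{n,i}$ is $H_{n,i}$ with the visit at time $0$ ignored. Steps 2 and 3 apply to it with $k-1$ in place of $k$, and give
\[
\int H^\circ_{n,i}\,\dd\mu_{A_n}\longrightarrow\tE[\Theta_i\circ\sigma;\kappa\ge2]+\Lambda_i\,\tE[\chi_i(\ell);\kappa=1].
\]

\emph{Step 4.} By the definition of $\hP$, we have $\tE[\Theta_i]-\tE[\Theta_i\circ\sigma;\kappa\ge2]=\theta\hE[\Theta_i]$. As $\sigma$ does
not change $\ell$, we also have $\tE[\chi_i(\ell);\kappa=1]=\theta\hE[\chi_i(\ell)]$. Thus \eqref{eq:balance} reads
$\psi_i\Lambda_i=\theta\hE[\Theta_i]-\theta\hE[\chi_i(\ell)]\Lambda_i$, which is \eqref{eq:recursion}.
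\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:abstract})]
For $s>0$, $(H3)$ provides the scale $s_n=s\gamma_n$ with limit $\psi(s)$ and $\chi(\ell)=e^{-s\ell}$. For $s=0$ we use the zero scale. With
$d=1$ and $\varphi_1=1$, Proposition~\ref{prop:main} shows that the right side of \eqref{eq:J} is a limit of Laplace transforms of
probabilities on the compact space $[0,\infty]$. So it is such a transform.

Conditioning on the first cluster shows that the expectations of the same test functions under the hitting process satisfy
\eqref{eq:recursion}. Under the return process, the expectation is $\tE[\Theta_1]$. By the Stone--Weierstrass theorem, these test functions
span a dense subspace of the continuous functions on $([0,\infty]\times\mathbb M)^{\mathbb N}$.
\end{proof}

\section{Quantitative recurrence for AFN maps}\label{sec:AFNproofs}

\subsection{Additional properties}

Let $\mathcal W$ be the partition of $Y$ into the intervals $Z'\cap Y\cap T^{-1}S$. Here $Z'\in\mathcal Z$, and $S$ is either a component of
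$Y$ or one of the intervals $V_Z\cap\{h=k\}$. On $Y$ we have $R=1+h\circ T$, so $R$ is constant on each $W\in\mathcal W$. The first part of
the next lemma is essentially in \cite{Zwe98,Zwe00}; we include the argument.

\begin{lem}\label{lem:induced}
\begin{enumerate}[label=\normalfont(\alph*),leftmargin=*]
\item Assumption $(H1)$ holds for the space of functions of bounded variation on $Y$, and
\begin{equation}\label{eq:mult}
\|P(gw)\|\le C\|w\|\sum_{W\in\mathcal W}|W|\big(\sup\nolimits_W|g|+\var_Wg\big).
\end{equation}
\item The density $\hat\rho$ has bounded variation, equals $\rho$ outside $\bigcup TV_Z$, and $\hat\rho_Z>0$. For $E\subset Y$, the Lebesgue
density of $T_*(\mu|_E)$ is at most $C$ times the total length of the branches that meet $E$.
\item We have $\mu(Y\cap\{R>k\})\sim\sum_Z\hat\rho_Zq_Z(k)$. Neither $\hat\rho_Z$ nor the asymptotics of $q_Z$ and $\Psi$ depend on $\delta$.
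Under $(R_\alpha)$, for every $t>0$ and as $\eps\to0$,
\begin{equation}\label{eq:hZ}
\eps\,a(h_Z(\eps t))\to c_Z/t,\qquad\text{and, if }\alpha>0,\qquad\gamma(\eps)h_Z(\eps t)\to(c_Z/t)^{1/\alpha}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:induced})]
(a) Let $f=(T|_Z)^{-1}$ and $\Delta=TV_Z\setminus V_Z$. The intervals $f^k\Delta$ are disjoint and $T'$ is monotone. So the oscillation of
$\log(f^k)'$ on $\Delta$ is at most $\log\sup_{V_Z}T'$, and hence $\sum_k\sup_\Delta(f^k)'<\infty$. By (A) and the chain rule,
$(\log(f^k)')'$ is bounded on $\Delta$, uniformly in $k$. It follows that $F$ satisfies (A) on $\mathcal W$.

The intervals $T(Z'\cap Y)$ form a finite family. Each of them contains or misses all but finitely many of the intervals $f^k\Delta$. So $F$
satisfies (F). Also $|F'|\ge\inf_Y|T'|>1$.

For a uniformly expanding map satisfying (A) and (F), the transfer operator $P_0$ with respect to Lebesgue measure satisfies
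$\|P_0^kw\|_{BV}\le C(\lambda^k\|w\|_{BV}+\|w\|_{L^1})$ for some $\lambda<1$, and invariant densities have bounded variation
\cite{Ryc83,Zwe98}. As $\rho$ is bounded below, $1/\rho$ also has bounded variation on $Y$. The inequality therefore passes to
$Pw=P_0(\rho w)/\rho$. Compactness is Helly's theorem.

Conditions (A) and (F) give $\sup_W|F'|^{-1}+\var_W|F'|^{-1}\le C|W|$. Summing over the inverse branches yields \eqref{eq:mult}. With
$g=\one_{\{R=k\}}$ this gives the second inequality of $(H1)$.

(b) The same summation over the inverse branches of $T$ gives the bounded variation of $\hat\rho$ and the bound on $T_*(\mu|_E)$. By
invariance, $\rho-\hat\rho$ is the density of $T_*(\mu|_{X\setminus Y})$, which is supported in $\bigcup TV_Z$. By recurrence, orbits re-enter
every neighbourhood of $x_Z$ in $Z$ after leaving $V_Z$, and they can only do so from $Y$. So one of the finitely many intervals
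$T(Z'\cap Y)$ contains such a neighbourhood. On this interval $\hat\rho\ge\inf\rho/\sup_{Z'}|T'|>0$.

(c) The tail of $R$ is the integral of $\hat\rho$ over $\{h\ge k\}$, which gives its asymptotics. Near $x_Z$, in $Z$, the function $\hat\rho$
is $\rho$ minus the contribution of the branch $Z$, so it does not depend on $\delta$. Changing $\delta$ changes $h_Z$ by a bounded amount,
and $q_Z(k+1)\sim q_Z(k)$ because $T'\to1$ at $x_Z$. So the asymptotics of $q_Z$ do not depend on $\delta$. The same holds for
\[
\Psi(s)=(1-e^{-s})\sum_{k\ge0}e^{-sk}\mu(Y\cap\{R>k\}),
\]
because the sum of the tails is $\mu(X)=\infty$. Finally, $k=h_Z(\eps t)$ satisfies $q_Z(k+1)\le\eps t\le q_Z(k)$. Hence
$\eps t\,a(k)\to c_Z$. The second limit in \eqref{eq:hZ} follows from the regular variation of $a^{-1}$.
\end{proof}

We shall use the following observation. Let $A_n\subset Y$, $\eps_n=\mu(A_n)$ and $\Psi(s_n)=O(\eps_n)$. Put
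$\zeta_n=\one_{A_n}+1-e^{-s_nR}$, so that $\int_Y\zeta_n\,\dd\mu=O(\eps_n)$. Since $P$ is a contraction of $L^\infty$,
\begin{equation}\label{eq:quiet}
\|P\one_{E_n}\|_\infty\to0\quad\Longrightarrow\quad\int_{E_n}\zeta_n\circ F^j\,\dd\mu=o(\eps_n)\quad\text{for all }j\ge1 .
\end{equation}
In words: after a visit to $E_n$, a bounded number of further induced steps produces no visit to $A_n$ and no discount, up to an error
$o(\eps_n)$. By $(H1)$, this applies to $E_n=Y\cap\{R>M_n\}$ whenever $M_n\to\infty$.

\subsection{Proof of Theorem \ref{thm:first} and Corollary \ref{cor:balls}}

For each $W\in\mathcal W$, the set $A_n\cap W$ is an interval. So \eqref{eq:mult} gives $(H2)$. It remains to compute the local law.

\begin{lem}\label{lem:local}
Let $B_n\to x$ be of the first kind, with $v_n\to v$, and define $\tP_{x,v}$ from given measurable functions $\ell_Z$. Then $\tP_{x,v}$ is a
cluster law. Suppose that $\Psi(s_n)=O(\eps_n)$ and $\chi(0)=1$. Suppose also that, for every $Z$ capturing a germ at $x$,
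\begin{equation}\label{eq:chi}
e^{-s_nh_Z(\eps_nt)}\longrightarrow\chi(\ell_Z(t))\qquad\text{for a.e. }t>0 .
\end{equation}
Then \eqref{eq:scale} holds.
\end{lem}

\begin{proof}[Proof (of Lemma \ref{lem:local})]
Suppose first that $v$ is finite. For $y\in A_n$, write $z=Ty=x+|B_n|u$. Under $\mu_{A_n}$, the point $z$ has density
$\hat\rho\one_{B_n}/\eps_n$. Hence $\eps_n\sim\bar\rho|B_n|$, and the density of $u$ converges in $L^1$ to that of Definition~\ref{def:local}.
The quantities in \eqref{eq:scale} are functions of $z$. We treat each side $\germ_0$ of $x$ separately.

\emph{Visits up to time $k^*$.} For each fixed $k\le k^*$, uniformly on this side of $B_n$,
\begin{equation}\label{eq:linear}
T^kz=x_k+D_k(z-x)(1+o(1)).
\end{equation}
Up to such a time, the instants at which the orbit is in $Y$ do not depend on $z$ or on large $n$.

If $1\le k\le k^*$ and the smooth germ $\germ_{k-1}$ lies in some $V_Z$, then $\germ_k$ lies in $Z$ and is based in
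$\overline{TV_Z}\setminus\{x_Z\}$. It is then neither based at $x$ nor neutral. Consequently $T^ky\in Y$ whenever $x_k=x$ or $\germ_k$ is
neutral. By \eqref{eq:linear}, for a.e.\ $u$ and large $n$, we thus have $T^ky\in A_n$ if and only if $x_k=x$ and $D_ku\in I$. These are the
times counted by $\kappa(u)$. Each return to $x$ multiplies $|D_k|$ by at least a fixed constant greater than $1$, so $\kappa(u)<\infty$ for
$u\ne0$. There are now three cases.

\emph{Case 1: $k^*=\infty$.} For fixed $K$ and large $n$, $R_K$ is a constant, at least $K$, that does not depend on $n$. So
$e^{-s_nR_K}\to1$. The length of $\boldsymbol\xi_n^K$ tends to the number of counted times below $R_K$, which increases to $\kappa(u)$ as
$K\to\infty$.

\emph{Case 2: $\germ_0$ is captured by $Z$.} Then $T^{k^*}y=F^{j_0}y$ for a fixed $j_0$, and
\[
R(F^{j_0}y)=1+h_Z\big(\eps_n|D_{k^*}u|\,\bar\rho^{-1}(1+o(1))\big).
\]
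This tends to infinity uniformly. The functions of $t$ in \eqref{eq:chi} are monotone, so for a.e.\ $t$ the convergence persists along
sequences $t_n\to t$. Hence $e^{-s_nR_{j_0+1}}\to\chi(\ell(u))$ for a.e.\ $u$. By \eqref{eq:quiet} and the invariance of $\mu_Y$, the induced
times $j_0<j<K$ contribute no visit and no discount, in $\mu_{A_n}$-probability.

\emph{Case 3: $\germ_{k^*}$ is scattered.} This germ lies in $Y$. So $T^{k^*}z=F^{j_0}y$ for a fixed $j_0\ge1$, and this point lies in a
one-sided neighbourhood $E_n$ of $x_{k^*}$ with $|E_n|\to0$. No branch contains the germ. So any given branch misses $E_n$ for large $n$, and
the total length of the branches meeting $E_n$ tends to $0$. By \eqref{eq:mult}, $\|P\one_{E_n}\|_\infty\to0$, and \eqref{eq:quiet} disposes of
the induced times $j>j_0$.

For $j=j_0$, write $\zeta_n=\tilde\zeta_n\circ T$ on $Y$, with $\tilde\zeta_n=\one_{B_n}+1-e^{-s_n(1+h)}$. The density $\hat\rho$ is bounded
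below near the neutral germs, and $h$ is bounded elsewhere. Therefore
\[
\int_X\tilde\zeta_n\,\dd\leb\le|B_n|+C\Psi(s_n)+Cs_n=O(\eps_n).
\]
By Lemma~\ref{lem:induced}(b), $\int_{E_n}\zeta_n\,\dd\mu=o(\eps_n)$. So nothing happens from the induced time $j_0$ onwards, and the limit is
$(\kappa(u),1)$.

In all three cases, dominated convergence gives \eqref{eq:scale}.

\emph{The cluster law property.} If $\kappa(u)\ge2$, let $k\ge1$ be the first positive counted time, and put $\tau(u)=D_ku$. By the chain rule,
$(\kappa,\ell)\circ\tau=(\kappa-1,\ell)$. By \eqref{eq:linear}, the coordinate of the first return of $y$ to $A_n$ tends to $\tau(u)$, for
a.e.\ such $u$. The first return map preserves $\mu_{A_n}$. So, for every bounded continuous $\phi\ge0$, the expectation of
$\phi(\tau(u))\one_{\{\kappa(u)\ge2\}}$ is at most that of $\phi(u)$. This implies $\sigma_*(\tP_{x,v}|_{\{\kappa\ge2\}})\le\tP_{x,v}$.

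\emph{The case $v=\pm\infty$.} Here $\eps_n\asymp|B_n|$. The distances to $x$ of the points of $B_n$ are much larger than $|B_n|$, and their
ratios tend to $1$. As $|D_k|>1$ for $k\ge1$, \eqref{eq:linear} shows that $T^kz\notin B_n$ for each fixed $1\le k\le k^*$ and large $n$. Cases 1
and 3 are otherwise unchanged. In Case 2, $T^{k^*}z$ is at a distance $t$ from $x_Z$ with $t\to0$ and $t/\eps_n\to\infty$, uniformly. Since
$\hat\rho_Z>0$, we have $\Psi(s_n)\ge ct(1-e^{-s_nh_Z(t)})$ for some $c>0$. Hence $e^{-s_nh_Z(t)}\to1$. The limit is $\kappa=1$, $\ell=0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:first})]
By \eqref{eq:pause}, Lemma~\ref{lem:local} applies with $s_n=s\gamma_n$ and $\chi(\ell)=e^{-s\ell}$. This gives $(H3)$, and
Theorem~\ref{thm:abstract} concludes.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:balls})]
We use \eqref{eq:explicit}. In (i) and (ii) it suffices to obtain the same limit along every subsequence on which $v_n$ converges. In (i),
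$\kappa=1$ and $\ell=0$, so \eqref{eq:J} equals $\Gamma(1+\alpha)/(\Gamma(1+\alpha)+s^\alpha)$.

In (ii), $\ell=0$, and $\kappa(u)>k$ if and only if $D^ku\in I$. Under either hypothesis on $B_n$, this selects a proportion $|D|^{-k}$ of each
side of $I$. So $\kappa$ has law $\Geo(\theta)$ under $\tP$, and hence also under $\hP$. Formula \eqref{eq:J} equals
$\theta\Gamma(1+\alpha)/(\theta\Gamma(1+\alpha)+s^\alpha)$.

In (iii), $\kappa=1$, so $\theta=1$ and $\hP=\tP$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}

\begin{proof}[Proof (of Theorem \ref{thm:second})]
Let $A_n$ be the set of $y\in Y$ whose excursion meets $B_n$, and let $\eps_n=\mu(A_n)$. For $y\in A_n$, let $\tau$ and $\tau'$ be the first and
last times of the passage, and let $m$ be its number of visits. We use the mark $\xi_n=(\gamma_n\tau,\gamma_n\tau',m)\in[0,\infty]^3$. An initial
passage before the first visit to $Y$ has $\nu$-probability at most $\nu(0,b_n)\to0$, and can be ignored.

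\emph{Checking $(H)$.} For $W\in\mathcal W$, the intervals $T^jW$, $1\le j<R$, are disjoint. Each endpoint of $B_n$ lies in at most one of them. So
$W$ splits into at most three intervals on which $\one_{A_n}$ and $\xi_n$ are constant, and \eqref{eq:mult} gives $(H2)$.

On $A_n$, $R$ tends to infinity uniformly. By \eqref{eq:quiet}, $(H3)$ holds with $\kappa=1$ as soon as $(\gamma_n)$ is admissible and
$(\xi_n,\gamma_nR)$ converges in law under $\mu_{A_n}$. By compactness this is true along a subsequence, which proves the last statement of the
theorem. We now assume $(R_\alpha)$ and compute the limit.

\emph{Coordinates.} The intervals $\Delta_j=(f^{j+1}b_n,f^jb_n)$, $j\ge0$, tile $(0,b_n)$. For $z=Ty\in\Delta_j$, put $z'=T^jz\in\Delta_0$. As $T'$
is monotone, the oscillation of $\log(T^j)'$ on $\Delta_j$ is at most $\log T'(b_n)\to0$. Also $\hat\rho\to\hat\rho_Z$ uniformly on $(0,b_n)$. So, in
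the coordinates $(j,z')$ and up to a uniform factor $1+o(1)$, the restriction of $T_*(\mu|_Y)$ to $(0,b_n)$ is a product measure. Its factors are
$\hat\rho_Z\sum_j|\Delta_j|\delta_j$ and the uniform probability on $\Delta_0$.

Since $|\Delta_j|\le|\Delta_0|=o(b_n)$, the variable $z/b_n$ is a function of $j$ up to $o(1)$. It is asymptotically uniform on $(0,1)$, and
$j\to\infty$ in probability.

\emph{The number of visits.} Write $b_n'=f^M(b_n'')$ with $M\ge0$ and $b_n''\in[fb_n,b_n)$; put $M=\infty$ if $b_n'=0$. During the excursion, the
orbit of $z$ in $(0,b_n)$ is $f^jz'<\dots<fz'<z'$. Therefore
\[
m=\min\big(j+1,\ M+\one_{\{z'>b_n''\}}\big).
\]
If $M=0$, then $\beta_n\le1$, and the condition $m\ge1$ selects a proportion $\beta_n$ of $\Delta_0$. If $M\ge1$, then $\beta_n\ge1$ and $m\ge1$
always. In both cases
\[
\eps_n\sim\hat\rho_Zb_n\min(1,\beta_n),
\]
so $(\gamma_n)$ is admissible with $\psi(s)=s^\alpha/\Gamma(1+\alpha)$. Moreover, the condition $m\ge1$ involves only $z'$.

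We have $|\Delta_i|\sim|\Delta_0|$ for each fixed $i$. So $M\to\infty$ if $\beta=\infty$. If $\beta<\infty$, then $M$ is bounded and
$\beta_n=M+(b_n-b_n'')/|\Delta_0|+o(1)$. It follows that $(z/b_n,m)$ converges in law under $\mu_{A_n}$ to the independent pair $(U_1,m_1)$.

\emph{The times.} Each step in $V_Z$ lowers $h$ by one. So, up to bounded errors,
\[
R=h(z),\qquad\tau=h(z)-h(\max(z,b_n')),\qquad\tau'=h(z)-h(b_n).
\]
By \eqref{eq:hZ} and monotonicity, $\gamma_nh_Z(b_nu_n)\to\ell(u)$ whenever $u_n\to u>0$. Hence
\[
(\xi_n,\gamma_nR)\Longrightarrow\Big(\big(\ell(U_1)-\ell(\max(U_1,\eta)),\ \ell(U_1)-\ell(1),\ m_1\big),\ \ell(U_1)\Big).
\]
By Theorem~\ref{thm:abstract}, the $i$-th excursion meeting $B_n$ starts, in the limit, at time $S_i-\ell(U_i)$. Adding the marks gives the first
statement. For $\beta<\infty$ we have $\eta=1$, and the limit of the hitting REPP follows.

\emph{The return REPP.} We have $\mu|_{X\setminus Y}=\sum_{k\ge1}T^k_*(\mu|_{Y\cap\{R>k\}})$. So $\mu_{B_n}$ is obtained by weighting $\mu_{A_n}$
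with $m$ and then choosing one of the $m$ visits uniformly. For $\beta<\infty$ the weight is bounded and is part of the mark, so we can apply
Theorem~\ref{thm:abstract} under $\mu_{A_n}$. In the limit, the number of visits left in the current passage is $\tilde m$. The excursion ends a
time $\ell(1)$ later, and an independent hitting process follows. Shifting $\sum_im_i\delta_{S_i-\ell(1)}$ by $\ell(1)$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:noRV}}

\begin{proof}[Proof (of Theorem \ref{thm:noRV})]
(a) Here $\eps_n=\mu(B_n)$, $\kappa=1$ and $\ell=0$ for every $v$. It suffices to consider arbitrary sequences $s_{n,i}\ge0$. We pass to a subsequence
along which $v_n$ converges and $\Psi(s_{n,i})/\eps_n\to\psi_i\in[0,\infty]$.

If all $\psi_i$ are finite, Lemma~\ref{lem:local} shows that these sequences are scales with $\chi_i=1$. Proposition~\ref{prop:main} then gives the
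limit $\prod_i(1+\psi_i)^{-1}$, as required. For $\nu_n=\mu_{B_n}$ one puts the zero scale in first position, since $G_1=0$ on $A_n$.

If some $\psi_i=\infty$, lower $s_{n,i}$ so that $\Psi(s_{n,i})=M\eps_n$, and set the other rates to $0$. This increases both terms of the
difference, and both then tend to $1/(1+M)$. As $M$ is arbitrary, both original terms tend to $0$.

(b) If $\Psi$ is regularly varying with index in $(0,1]$, then (a) gives convergence with $\gamma_t=\gamma(\mu(B(x,t)))$. Conversely, let $\Lambda$ be
the Laplace transform of the limit. It takes values in $(0,1)$ and is strictly decreasing on $(0,\infty)$. Choose $t_n$ with
$\mu(B(x,t_n))=1/n$. By (a),
\[
n\Psi(s\gamma_{t_n})\longrightarrow1/\Lambda(s)-1\in(0,\infty)\qquad\text{for all }s>0,
\]
and so $\gamma_{t_n}\to0$. By \cite[Section VIII.8, Lemma 3]{Fel71}, a monotone function with such a limit is regularly varying, and the limit is a
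multiple of $s^\alpha$. Strict monotonicity gives $\alpha>0$, and concavity gives $\alpha\le1$.

(c) For $t>0$, define $s_n(t)$ by $\Psi(s_n(t))=\eps_n/t$. Then $\eps_na(r)\le t$ if and only if $rs_n(t)\le1$. By slow variation,
$s_n(t')/s_n(t)\to0$ for $t'>t$. Hence, for $t^-<t<t^+$ and uniformly in $r\ge0$,
\begin{equation}\label{eq:sandwich}
e^{-s_n(t^-)r}-o(1)\le\one_{\{\eps_na(r)\le t\}}\le e^{-s_n(t^+)r}+o(1).
\end{equation}
Together with \eqref{eq:hZ}, this gives \eqref{eq:chi} for the rates $s_n(t)$, with $\chi(\ell)=\one_{\{\ell\le t\}}$. By Lemma~\ref{lem:local}, these
rates form a scale with $\psi=1/t$.

Apply Proposition~\ref{prop:main} with the scales $t_1,\dots,t_d$. The limits are continuous in the $t_i$, because $\ell$ has no atom in $(0,\infty)$.
By \eqref{eq:sandwich}, they are the limits of the joint distribution functions of $(\eps_na(G_i))_{i\le d}$. For $d=1$ we obtain the stated formula for
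$\mathbb P(J\le t)$. It is therefore non-decreasing, and it tends to $1$ as $t\to\infty$ because $\ell$ is finite. Finally,
$\one_{\{\max(\ell,J)\le t\}}=\one_{\{\ell\le t\}}\one_{\{J\le t\}}$. So \eqref{eq:recursion} is the recursion satisfied by the joint distribution
functions of the modified process.
\end{proof}

\section{Cluster renewal processes: a concluding perspective}\label{sec:conclusion}

The exponent $\psi$ is a limit of Bernstein functions, so it is the Laplace exponent of a possibly killed subordinator. When $\ell=0$, formula
\eqref{eq:J} says that $J$ is the value of this subordinator at an independent exponential time of rate $\theta$. The limit is then a compound Poisson
process run on the clock of the inverse subordinator. The fractional Poisson process is the stable case without clusters, in agreement with the last
section of \cite{BT26}. A non-zero pause appears when a visit to the target triggers one of the long excursions that make up this clock.

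Some questions are not answered here. For $\alpha=0$, we have not described the nonlinear scaling limit for targets that approach an indifferent fixed
point without touching it; only the linear statement at the end of Theorem~\ref{thm:second} covers them. Maps with critical points are outside the AFN
class. Finally, Theorem~\ref{thm:equiv} holds for all measurable targets in a uniform set, but we have classified the limits only for intervals.

\end{document}
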